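\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\title{Generic global uniqueness and Lipschitz stability for
  backscattering by time-dependent potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove Lipschitz stability for the inverse backscattering problem
  for the wave equation with a time-dependent potential supported in
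  an infinite cylinder. No smallness is assumed. One of the two
  potentials is subject only to an a-priori bound, and the other
  ranges over an open dense set which contains zero. It follows that a
  generic potential is determined by its backscattering data among all
  smooth potentials in the cylinder with bounded derivatives.
\end{abstract}

\medskip
\noindent MSC classes: 35R30, 35P25, 35L05, 44A12

\section{Introduction}
Let $n\geq2$ and let $\Omega$ be an open subset of the unit ball of
$\R^n$. Given a potential $q(t,x)$ supported in
$\R\times\overline\Omega$, a direction $\theta\in\Sph=S^{n-1}$ and a
delay $s\in\R$, let $u=u_q(t,x;s,\theta)$ solve
\begin{alignat}{2}
  (\partial_t^2-\Delta+q)u &= 0, &\qquad& x\in\R^n,\ t\in\R,
  \label{EQ1}\\
  u &= \delta(t-\theta\cdot x-s), &\qquad& x\in\R^n,\ t\ll0.
  \label{EQ2}
\end{alignat}
The backscattering data of $q$ is
\begin{equation}\label{data}
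  B_q(t,\sigma,\theta)=2\int q(t',x)\,u_q(t',x;t-\sigma,\theta)\,
  \delta(t'+\theta\cdot x-t-\sigma)\,dt'dx.
\end{equation}
Up to normalization this is the scattering amplitude in the direction
$-\theta$, observed with delay $t+\sigma$, for the wave sent with
delay $t-\sigma$. It equals $2\tilde A^\sharp(-t,\sigma,\theta)$ in
the notation of \cite{NOS}. Both $q$ and $B_q$ depend on $n+1$
variables. Our goal is to recover $q$ from $B_q$, stably and uniformly
in time, when $q$ is large.

For time-independent potentials the backscattering problem has a long
history. Local uniqueness near generic potentials was proved by Eskin
and Ralston \cite{ER} and by Stefanov \cite{S92}, see also \cite{MU}.
Rakesh and Uhlmann \cite{RU} proved uniqueness when the difference of
the potentials is angularly controlled.

A time-dependent potential models an object which changes while it is
being probed. Uniqueness from full data goes back to \cite{S89,RS}.
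Lipschitz stability for formally determined data that include the
transmitted wave was obtained with Carleman estimates in
\cite{KRS,FO}. For backscattering we know of two uniqueness results.
Stefanov \cite{S90} treated ordered potentials $q_1\geq q_2$.
Nursultanov, Oksanen and Stefanov \cite{NOS} proved uniqueness and
Lipschitz stability for odd $n\geq3$ when both potentials are small.
They raised the question of local uniqueness and stability near
generic potentials.

We answer this question affirmatively, and in a global form: the
second potential does not have to be close to the first. Let $\cQ$ be
the Fr\'echet space of smooth complex functions supported in
$\R\times\overline\Omega$ whose derivatives of all orders are bounded.
We use the norms of \cite{NOS}, except that only a bounded range of
$\sigma$ is measured:
\[
\norm{q}_0=\norm{q}_{L^\infty(\R;L^2(\R^n))},\qquad
\norm{B}_*=\norm{B}_{L^\infty(\R;L^2(\Sph;H^\nu(-4,4)))},\qquad
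\nu=\frac{n-1}2 .
\]
In the next three theorems $K$ is an integer that depends only on $n$.

\begin{theorem}\label{mainThm}
  For every $\cM<\infty$ there is an open dense set
  $\cU_\cM\subset\cQ$ with the following property. For each
  $q\in\cU_\cM$ there are $\varepsilon>0$ and $C<\infty$ such that
  \begin{equation}\label{lip}
    \norm{q_1-q_2}_0\leq C\norm{B_{q_1}-B_{q_2}}_*
  \end{equation}
  for all $q_1,q_2\in\cQ$ with $\norm{q_1-q}_{C^K}<\varepsilon$ and
  $\norm{q_2}_{C^K}\leq\cM$.

  Consequently there is a dense $G_\delta$ set of potentials
  $q_1\in\cQ$ such that $B_{q_1}=B_{q_2}$ implies $q_1=q_2$ for every
  $q_2\in\cQ$. Both statements also hold in the space of real
  potentials.
\end{theorem}

The proof is in Section \ref{inverseSect}. Generic results for
time-independent potentials rest on the analytic Fredholm theorem.
That tool is not available here, because the cylinder is not compact,
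and by itself it would only give local uniqueness. Instead we exhibit
good potentials. If $q^0\in\cQ$ is arbitrary and $\lambda$ is large,
then
\[
q^0(t,x)+\lambda^{-\alpha}W\big(x,\lambda(t+x_1)\big)\in\cU_\cM,
\]
where $W$ is a fixed profile, periodic in its last variable, and
$\alpha$ can be taken as large as we like. The added term travels at
the speed of light. It is recorded twice in the data, near
$\theta=e_1$ and near $\theta=-e_1$. Along each light ray the first
record is distorted by a forward Volterra operator and the second by a
backward one. We show that a different potential cannot reproduce
both.

The zero potential is always good. Hence one of the two smallness
assumptions in \cite{NOS} can be replaced by an arbitrary bound.

\begin{theorem}\label{zeroThm}
  For every $\cM<\infty$ there are $\varepsilon>0$ and $C<\infty$ such
  that \eqref{lip} holds for all $q_1,q_2\in\cQ$ with
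  $\norm{q_1}_{C^K}<\varepsilon$ and $\norm{q_2}_{C^K}\leq\cM$. In
  particular $\norm{B_q}_*=0$ implies $q=0$ for every $q\in\cQ$.
\end{theorem}

We do not prove uniqueness for every pair in $\cQ$. That statement
contains the time-independent backscattering problem, and it remains
open. Also, the constants above come from compactness arguments and
are not explicit.

Both theorems start from an estimate which does hold for all pairs.

\begin{theorem}\label{aprioriThm}
  For every $\cM<\infty$ there are $C<\infty$ and a mollifier $J$ in
  the variables $(t,x)$ such that
  \[
  C^{-1}\norm{B_{q_1}-B_{q_2}}_*\leq\norm{q_1-q_2}_0\leq
  C\norm{B_{q_1}-B_{q_2}}_*+C\norm{J(q_1-q_2)}_{L^\infty}
  \]
  for all $q_1,q_2\in\cQ$ with $\norm{q_j}_{C^K}\leq\cM$.
\end{theorem}

To prove it we write the difference of the data as a Radon transform
plus superpositions of weighted Radon transforms, following
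\cite{NOS}. There the additional terms are absorbed by smallness. We
absorb them by their Volterra structure, which was exploited through
Gr\"onwall's inequality in \cite{RU,B} for angularly controlled
time-independent potentials.

\begin{definition}
  We write $X=(t,x)$ and $T_hf(X)=f(X+h)$ for
  $h=(h_0,h')\in\R^{1+n}$. The space $C^l_b$ consists of functions
  whose derivatives up to order $l$ are bounded and continuous, and
  $\norm{\cdot}_{C^l}$ is its norm. We set
  \[
  \norm{f}_l=\sum_{\abs\gamma\leq l}\norm{\partial_X^\gamma f}_0 .
  \]
  A \emph{mollifier} $J_\varepsilon$ is convolution with
  $\varepsilon^{-1-n}j(\cdot/\varepsilon)$, where $j\geq0$ is a fixed
  smooth function of integral one supported in the unit ball of
  $\R^{1+n}$. A map between complex Banach spaces is called
  \emph{entire} if it is holomorphic everywhere and bounded on bounded
  sets.
\end{definition}

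\section{Goursat problem for plane waves}\label{goursatSect}
Behind its front, the solution of \eqref{EQ1}--\eqref{EQ2} solves a
characteristic initial value problem. In this section we record how
it depends on $q$ and derive a formula for the data.

We allow potentials whose values are $2\times2$ matrices, and identify
scalars with multiples of the identity. This will let us handle a
pair of potentials and an infinitesimal perturbation of one potential
at the same time. To have room for translations we also allow supports
in $\abs x\leq2$.

Let $v_q(X;s',\theta)$ be the solution of \eqref{EQ1} which equals
$\delta(t+\theta\cdot x-s')$ for $t\gg0$. Put
\[
\varphi=t-\theta\cdot x-s,\quad \varphi'=s'-t-\theta\cdot x,\quad
D=\R\times\{\abs x\leq3\}\times\Sph\times[0,6].
\]
Let $r=r(n)\geq1$ be the integer of Lemma \ref{radonLemma}, and let
$L=r+n+2$ and $k=3L+1$. Denote by $\cC$ the closure in $C^k_b$ of the
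matrix valued $C_b^\infty$ functions supported in $\abs x\leq2$.

The next proof combines the progressive wave expansion of \cite{S89}
with a series for the remainder, as in \cite[Section 2]{B}.

\begin{lemma}\label{waveLemma}
  For $q\in\cC\cap C_b^\infty$ we have, with $H$ the Heaviside
  function,
  \[
  u_q=\delta(\varphi)+\tfrac12H(\varphi)w_q^-(X,\theta,\varphi/2),\quad
  v_q=\delta(\varphi')+\tfrac12H(\varphi')w_q^+(X,\theta,\varphi'/2).
  \]
  The maps $q\mapsto w_q^\pm|_D$ extend to entire maps
  $\cC\to C^r_b(D)$, and
  \begin{equation}\label{trace}
    w_q^-(X,\theta,0)=-\int_0^\infty q(t-\tau,x-\tau\theta)\,d\tau .
  \end{equation}
  If $q_j,q\in\cC$ and $q_j\to q$ locally in $C^k$, then
  $w^\pm_{q_j}\to w^\pm_q$ locally in $C^r$.
\end{lemma}
\begin{proof}
  Time reversal exchanges $u$ and $v$, so consider $u$. Let
  $P=\partial_t^2-\Delta+q$. Define $a_j(X,\theta)$ by
  \[
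  2(\partial_t+\theta\cdot\nabla)a_0=-q,\qquad
  2(\partial_t+\theta\cdot\nabla)a_{j+1}=-Pa_j,
  \]
  with $a_j=0$ for $\theta\cdot x<-2$. Then $a_j$ is a polynomial in
  $q$ and vanishes when $\abs{x-(\theta\cdot x)\theta}>2$. For bounded
  $x$ its derivatives of order $l$ are bounded in terms of
  $\norm q_{C^{l+2j}}$. We have
  \[
  u_q=\delta(\varphi)+\sum_{j=0}^La_j\frac{\varphi_+^j}{j!}+\varrho,
  \qquad P\varrho=F:=-(Pa_L)\frac{\varphi_+^L}{L!},
  \]
  where $\varrho=0$ for $t<s-2$. The source $F$ is supported in
  $\{\varphi\geq0,\ t\geq s-2\}$. For $t\leq s+15$ it is supported in
  a fixed ball in $x$, and its derivatives in $(X,s,\theta)$ of order
  at most $L-1$ are bounded in terms of $\norm q_{C^k}$.

  Let $G$ be the forward solution operator of $\partial_t^2-\Delta$.
  It commutes with these derivatives, preserves support in
  $\varphi\geq0$, and satisfies
  $\norm{Gg(t)}_{L^2}\leq\int_{-\infty}^t(t-t')\norm{g(t')}_{L^2}dt'$.
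  Consider the series
  \[
  \varrho=\sum_{i=0}^\infty(-Gq)^iGF .
  \]
  Measure each term by the $L^2_x$-norms of its derivatives of order
  at most $L-1$, uniformly in $s$, $\theta$ and $t\leq s+15$. The
  $i$th term is then at most $C(C\norm q_{C^k})^i/i!$ times the same
  norm of $F$. By Sobolev embedding in $x$ the series converges in
  $C^r_b$, uniformly for bounded $q$. Its terms are polynomials in
  $q$, so the sum is entire.

  Now $w_q^-(X,\theta,a)$ is twice the value of
  $\sum a_j\varphi^j/j!+\varrho$ at $s=t-\theta\cdot x-2a$, and
  $t\leq s+15$ on $D$. At $a=0$ it equals $2a_0$, which is
  \eqref{trace}. On $D$ its value at time $t$ involves $q$ only at
  times in $[t-17,t]$. Multiplying by a cutoff in $t$ therefore gives
  the last claim.
\end{proof}

From now on $\Alg$ denotes a commutative algebra of $2\times2$
matrices containing the identity, and $\cC_\Alg$ is the set of
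$\Alg$-valued elements of $\cC$. Functions which appear in the same
formula take their values in the same $\Alg$. \emph{No constant will
depend on $\Alg$.}

Let $Rf(t,\sigma,\theta)$ be the integral of $f(t,\cdot)$ over the
hyperplane $\theta\cdot x=\sigma$. For $q_1,q_2\in\cC_\Alg$ write
$w_a^-=w^-_{q_1}(\cdot,\theta,a)$ and
$w_b^+=w^+_{q_2}(\cdot,\theta,b)$. For $f$ supported in $\abs x\leq2$
define
\begin{equation}\label{Mdef}
  \begin{split}
    M_{q_1,q_2}f(t,\sigma,\theta)={}&Rf(t,\sigma,\theta)
    +\int_0^\infty R[w_a^-f](t+a,\sigma-a,\theta)\,da\\
    &+\int_0^\infty R[w_b^+f](t-b,\sigma-b,\theta)\,db\\
    &+\int_0^\infty\!\!\int_0^\infty
    R[w_a^-w_b^+f](t+a-b,\sigma-a-b,\theta)\,da\,db .
  \end{split}
\end{equation}
When $\sigma<4$ only $a,b\leq6$ contribute. We abbreviate
$M_q=M_{q,q}$. For a test function $G(t,\sigma)$ and fixed $\theta$,
\begin{equation}\label{Mweak}
  \int G\,M_{q_1,q_2}f\,dt\,d\sigma=\int\!\Big(\iint
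  G(t-a+b,\theta\cdot x+a+b)\,d\mu^-(a)\,d\mu^+(b)\Big)f\,dX,
\end{equation}
where $\mu^-=\delta_0+w_a^-(X)\,da$ and $\mu^+=\delta_0+w_b^+(X)\,db$
are measures on $[0,\infty)$.

The following identity is known for scalar potentials in odd
dimensions \cite{S90,NOS}. We include a proof that covers our setting.

\begin{lemma}\label{identityLemma}
  For $q_1,q_2\in\cC_\Alg\cap C^\infty_b$,
  \begin{equation}\label{identity}
    B_{q_1}-B_{q_2}=M_{q_1,q_2}(q_1-q_2).
  \end{equation}
\end{lemma}
\begin{proof}
  Fix $\theta$ and $g,\tilde g\in C_c^\infty(\R)$. Put $q_0=0$,
  $u_j=\int u_{q_j}g(s)\,ds$ and $v_j=\int v_{q_j}\tilde g(s')\,ds'$.
  The supports of $u_1-u_0$ and $v_2-v_0$ have compact intersection.
  Moving $\partial_t^2-\Delta$ from one of them to the other gives
  $\int q_1u_1(v_2-v_0)=\int q_2(u_1-u_0)v_2$, that is
  \[
  \int q_1u_1v_0\,dX-\int q_2u_0v_2\,dX=\int(q_1-q_2)u_1v_2\,dX .
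  \]
  The case of two equal potentials shows
  $\int q_2u_0v_2=\int q_2u_2v_0$. So by \eqref{data} the left-hand
  side is the integral of $B_{q_1}-B_{q_2}$ against
  $G=g(t-\sigma)\tilde g(t+\sigma)$. By Lemma \ref{waveLemma},
  \[
  u_1=\int g(t-\theta\cdot x-2a)\,d\mu^-(a),\qquad
  v_2=\int\tilde g(t+\theta\cdot x+2b)\,d\mu^+(b).
  \]
  Hence the right-hand side is \eqref{Mweak} with $f=q_1-q_2$.
\end{proof}

For a general $q\in\cC_\Alg$ we define $B_q=M_{q,0}q$ on $\sigma<4$,
and \eqref{identity} remains true there by continuity. Suppose that
$q_1,q_2,f$ are supported in $\abs x\leq1$ and that $\abs h<1$. Since
$w^\pm_{T_hq}=T_hw^\pm_q$, we have for $\sigma\leq3$
\begin{equation}\label{covariance}
  (M_{T_hq_1,T_hq_2}T_hf)(t,\sigma,\theta)
  =(M_{q_1,q_2}f)(t+h_0,\sigma+\theta\cdot h',\theta).
\end{equation}

\section{Estimates for the backscattering measurements}
Fix a smooth function $\chi(\sigma)$ which is $1$ for $\sigma\leq2$
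and $0$ for $\sigma\geq3$. Let
\[
Y=L^\infty\big(\R;L^2(\Sph;H^\nu(\R))\big),
\]
and let $E_0$ be the space of $\Alg$-valued $f$ supported in
$\abs x\leq2$ with $\norm f_0<\infty$. Suprema over $t$ are essential
suprema.

\begin{proposition}\label{ellipticProp}
  The map $(q_1,q_2)\mapsto\chi M_{q_1,q_2}$ is entire from
  $\cC_\Alg^2$ to the bounded operators $E_0\to Y$. Given a bound on
  $\norm{q_1}_{C^k}$ and $\norm{q_2}_{C^k}$, there are $C$ and a
  mollifier $J$ such that
  \begin{equation}\label{elliptic}
    \norm f_0\leq C\norm{\chi M_{q_1,q_2}f}_Y+C\norm{Jf}_{L^\infty},
    \qquad f\in E_0 .
  \end{equation}
\end{proposition}
\begin{proof}
  Write $M=M_{q_1,q_2}$ and multiply \eqref{Mdef} by $\chi$. The term
  $Rf$ does not change. In the other terms $\chi$ can be moved into
  the weights, which become
  \[
  \chi(\theta\cdot x+a)w_a^-,\qquad\chi(\theta\cdot x+b)w_b^+,\qquad
  \chi(\theta\cdot x+a+b)w_a^-w_b^+ .
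  \]
  Only $a,b\leq5$ contribute. The first claim now follows from Lemma
  \ref{waveLemma} and \eqref{radon1}.

  The seminorm $[\,\cdot\,]_\mu$ of Lemma \ref{radonLemma} is
  multiplied by $e^{-\mu a}$ when $\sigma$ is replaced by $\sigma-a$.
  Let $Z=\sup_t[Rf(t)]_\mu$, which is finite, and let
  $Z'=\sup_t\norm{f(t)}_{H^{-1}}$. Applying \eqref{radon2} under the
  integrals in \eqref{Mdef} gives
  \[
  Z\leq\sup_t[\chi Mf(t)]_\mu
  +C\Big(\frac2\mu+\frac1{\mu^2}\Big)(Z+C_\mu Z')
  \]
  with $C$ independent of $\mu$. Fix $\mu$ so large that $Z$ can be
  absorbed on the left. As $\chi Mf$ is supported in
  $-2\leq\sigma\leq3$, estimate \eqref{radon3} yields
  \begin{equation}\label{step1}
    \norm f_0\leq C_1\norm{\chi Mf}_Y+C_1Z' .
  \end{equation}

  It remains to gain regularity in time. There are finitely many
  $\phi_i\in C_c^\infty(\R\times\Sph)$ such that
  \begin{equation}\label{finite}
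    \norm g_{H^{-1}}\leq\frac1{2C_1}\norm g_{L^2}
    +\sum_i\abs{\langle Rg,\phi_i\rangle}
  \end{equation}
  for all $g\in L^2(\R^n)$ supported in $\abs x\leq2$. Indeed,
  otherwise the compactness of the embedding into $H^{-1}$ would
  produce such a $g\neq0$ with $Rg=0$. Let $\phi$ be one of the
  $\phi_i$ and set
  \[
  y(t)=\langle Rf(t),\phi\rangle=\int f(t,x)\phi^\sharp(x)\,dx,\qquad
  \phi^\sharp(x)=\int_\Sph\phi(\theta\cdot x,\theta)\,d\theta .
  \]
  In the three integrals of \eqref{Mdef} take the time argument $t'$
  of $f$ as a variable of integration. This shows that
  \[
  \langle\chi Mf(t),\phi\rangle-y(t)
  =\int_{\abs{t'-t}\leq5}\kappa(t,t',x)f(t',x)\,dt'dx,
  \]
  where $\kappa$ and $\partial_t\kappa$ are bounded on each of the
  sets $t'>t$ and $t'<t$. The right-hand side is thus Lipschitz in $t$
  with constant $C\norm f_0$, so almost everywhere
  \[
  \abs{y(t)-y(t')}\leq C\norm{\chi Mf}_Y+C\abs{t-t'}\norm f_0 .
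  \]
  Since $\phi^\sharp$ is smooth, $\int J_\varepsilon
  f(t,x)\phi^\sharp(x)\,dx$ differs by at most $C\varepsilon\norm f_0$
  from an average of $y(t')$ over $\abs{t'-t}\leq\varepsilon$.
  Therefore
  \[
  \abs{y(t)}\leq C\big(\norm{\chi Mf}_Y+\varepsilon\norm f_0
  +\norm{J_\varepsilon f}_{L^\infty}\big)
  \]
  with $C$ independent of $\varepsilon\leq1$. Insert this and
  \eqref{finite} into \eqref{step1} and choose $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aprioriThm}]
  Any $K\geq k$ will do. The data vanish for $\sigma<-1$, so
  $\norm{\chi(B_{q_1}-B_{q_2})}_Y\leq C\norm{B_{q_1}-B_{q_2}}_*$. The
  second inequality then follows from \eqref{identity} and
  \eqref{elliptic}. For the first one, repeat the first paragraph of
  the previous proof with the cutoff $\chi(\sigma-2)$. Only
  $a,b\leq6$ occur, because $q_1-q_2$ is supported in $\abs x\leq1$.
\end{proof}

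\section{Regularity of potentials with equal data}
By \eqref{covariance}, equality of data survives translations. We
shall differentiate with respect to the translation to control the
derivatives of one potential by those of the other. This is a version
of the parameter trick used for parabolic equations in \cite{A}.

Set
\[
m=2(k+n+1),\qquad K=m+1 .
\]
Let $E$ be the closure, in the norm $\norm\cdot_m$, of the
$\Alg$-valued $C_b^\infty$ functions supported in $\abs x\leq2$.
Sobolev embedding in $x$ gives $\norm f_{C^l}\leq C\norm f_{l+n}$, so
$E\subset\cC_\Alg$. Writing $f=(f-J_\varepsilon f)+J_\varepsilon f$
shows that for every $\eta>0$
\begin{equation}\label{interp}
  \norm f_{l-1}\leq\eta\norm f_l+C_{\eta,l}\norm f_0 .
\end{equation}
It also shows that $f\in E$ if $f$ is supported in $\abs x\leq1$ and
$\norm f_{m+1}<\infty$. If $V\in E$ is supported in $\abs x\leq1$,
then $J_\varepsilon V\to V$ in $E$ and $h\mapsto T_hV\in E$ is
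continuous for $\abs h<1$. Write $\cB(V)=\chi B_V$.

\begin{lemma}\label{psiLemma}
  There are entire maps $\Psi_\gamma\colon E\to Y$, $\abs\gamma\leq
  m$, such that
  \begin{equation}\label{psi1}
    \Psi_\gamma(T_hV)=\partial_h^\gamma\cB(T_hV),\qquad\abs h<1,
  \end{equation}
  whenever $V\in E$ is supported in $\abs x\leq1$. With
  $\Psi=(\Psi_\gamma)_{\abs\gamma\leq m}$ we have for $V,f\in E$
  \begin{gather}
    \norm{D\Psi_\gamma(V)f-\chi M_V\partial^\gamma f}_Y\leq
    C\norm f_{m-1},\label{psi2}\\
    \norm f_m\leq C\norm{D\Psi(V)f}+C\norm{Jf}_{L^\infty},\label{psi3}
  \end{gather}
  and $\norm{D^j\Psi(V)}\leq C^jj!$ for $j\geq1$. Here $C$ and $J$
  depend only on $n$ and a bound for $\norm V_m$.
\end{lemma}
\begin{proof}
  By Proposition \ref{ellipticProp} and \eqref{identity} the map
  $\cB\colon\cC_\Alg\to Y$ is entire and $D\cB(V)=\chi M_V$. Its
  higher derivatives are derivatives of the operator valued map
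  $V\mapsto\chi M_V$, so
  \[
  \norm{D^j\cB(V)(f_1,\ldots,f_j)}_Y\leq
  C_j\norm{f_1}_0\norm{f_2}_{C^k}\cdots\norm{f_j}_{C^k}.
  \]
  Let $\Psi_0=\cB$. For $\gamma\neq0$ and $V\in C_b^\infty$ supported
  in a smaller cylinder, the chain rule expresses
  $\partial_h^\gamma\cB(T_hV)$ at $h=0$ as a finite sum of terms
  \[
  D^j\cB(V)(\partial^{\gamma_1}V,\ldots,\partial^{\gamma_j}V),\qquad
  \gamma_1+\cdots+\gamma_j=\gamma,\quad\gamma_i\neq0 .
  \]
  By symmetry we may assume that $\abs{\gamma_1}$ is largest. For
  $i\geq2$ we then have $\abs{\gamma_i}\leq m/2$, and so
  $\norm{\partial^{\gamma_i}V}_{C^k}\leq C\norm V_{m-1}$ by the choice
  of $m$. Hence the sum defines an entire map $\Psi_\gamma$ on $E$.
  Formula \eqref{psi1} extends to non-smooth $V$ by mollification, and
  the bound for $D^j\Psi$ is Cauchy's estimate.

  Differentiate the sum in the direction $f$. The term with $j=1$
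  contributes $\chi M_V\partial^\gamma f$. Every other contribution
  contains either $f$ or $\partial^{\gamma_i}f$, $i\geq2$, measured in
  $C^k$, or else $\partial^{\gamma_1}f$ with $\abs{\gamma_1}<m$,
  measured in $\norm\cdot_0$. This proves \eqref{psi2}.

  Finally apply \eqref{elliptic} to each $\partial^\gamma f$ and use
  $\norm{J\partial^\gamma f}_{L^\infty}\leq C\norm f_0$. We get
  $\norm f_m\leq C\norm{D\Psi(V)f}+C\norm f_{m-1}$. By \eqref{interp}
  the last norm can be replaced by $\norm f_0$, and one more
  application of \eqref{elliptic} gives \eqref{psi3}.
\end{proof}

Fix one of the coordinate derivatives $\partial$ of $\R^{1+n}$ and put
\[
c_N(V)=\frac{\norm{\partial^NV}_m}{N!},\qquad
\Sigma_N(V)=\sum_{j=2}^NC^j
\sum_{\substack{N_1+\cdots+N_j=N\\N_i\geq1}}c_{N_1}(V)\cdots c_{N_j}(V).
\]

\begin{lemma}\label{recursionLemma}
  Let $q\in\cQ$ and let $V\in E$ be supported in $\abs x\leq1$. Assume
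  that $B_V=B_q$ for $\sigma<4$. Then $V\in C_b^\infty$, and for all
  $N\geq1$
  \begin{gather}
    \frac1{N!}\norm{D\Psi(q)\partial^Nq-D\Psi(V)\partial^NV}\leq
    \Sigma_N(q)+\Sigma_N(V),\label{rec1}\\
    c_N(V)\leq C\big(c_N(q)+\Sigma_N(q)+c_{N-1}(V)+\Sigma_N(V)\big).
    \label{rec2}
  \end{gather}
  The constant $C$, here and in $\Sigma_N$, depends only on $n$ and a
  bound for $\norm q_m$ and $\norm V_m$.
\end{lemma}
\begin{proof}
  By \eqref{covariance} and \eqref{psi1} we have
  $\Psi(T_hV)=\Psi(T_hq)$ for $\abs h<1$. This is a smooth function of
  $h$, and so is $JT_hV\in L^\infty$. The derivative of the map
  $(\Psi,J)$ at $T_hV$ is bounded below by \eqref{psi3}. Lemma
  \ref{immersionLemma} shows that $h\mapsto T_hV\in E$ is smooth.
  Hence $V\in C_b^\infty$.

  Let $e$ be the direction of $\partial$. Comparing the $N$th Taylor
  coefficients of $\Psi(T_{ze}V)=\Psi(T_{ze}q)$ at $z=0$ gives
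  \eqref{rec1}. For \eqref{rec2} apply \eqref{psi3} to
  $f=\partial^NV/N!$, and note that
  $\norm{J\partial^NV}_{L^\infty}\leq C\norm{\partial^{N-1}V}_0$.
\end{proof}

\begin{lemma}\label{kernelLemma}
  Let $q\in\cQ$ and let $f\in E_0$ be supported in $\abs x\leq1$. If
  $M_qf=0$ for $\sigma<4$, then $f\in C_b^\infty$.
\end{lemma}
\begin{proof}
  By \eqref{covariance}, $\chi M_{T_hq}T_hf=0$ for $\abs h<1$. Thus
  \eqref{elliptic} gives
  \[
  \norm{T_hf-f}_0\leq C\norm{\chi(M_q-M_{T_hq})T_hf}_Y
  +C\norm{J(T_hf-f)}_{L^\infty}=O(\abs h),
  \]
  and $h\mapsto T_hf\in E_0$ is continuous. Apply Lemma
  \ref{immersionLemma} to the map
  $\Phi(h,g)=(h,\chi M_{T_hq}g,Jg)$ and to $h\mapsto(h,T_hf)$. It
  follows that $\norm f_l<\infty$ for all $l$.
\end{proof}

\section{Stability of the inverse problem}\label{inverseSect}
We first reduce \eqref{lip} to a qualitative property. As in the
theory of limit operators \cite{RRS}, the property has to be required
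of all limits of time translates.

\begin{definition}
  The \emph{hull} of $q\in\cQ$ is the closure of the set of its time
  translates under local $C^\infty$ convergence. It is a subset of
  $\cQ$. We call $q$ \emph{$\Lambda$-rigid} if there are no $\tilde q$
  in the hull of $q$, $\delta\in[0,\Lambda]$ and scalar $f\in E$
  supported in $\R\times\overline\Omega$ such that
  \begin{equation}\label{bad}
    \norm f_m=1,\qquad M_{\tilde q,\tilde q+\delta f}f=0
    \quad\text{for }\sigma<4 .
  \end{equation}
\end{definition}

For $\delta>0$ condition \eqref{bad} says that $\tilde q$ and
$\tilde q+\delta f$ have the same data. For $\delta=0$ it says that
$f$ is in the kernel of the linearization. Let $C_0$ be such that
$\norm\cdot_m\leq C_0\norm\cdot_{C^K}$ on $\cQ$.

\begin{proposition}\label{rigidProp}
  Let $q\in\cQ$ be $\Lambda$-rigid with $\Lambda\geq C_0\cM+\norm
  q_m$. Then there are $\varepsilon>0$ and $C$ such that \eqref{lip}
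  holds whenever $\norm{q_1-q}_{C^K}<\varepsilon$ and
  $\norm{q_2}_{C^K}\leq\cM$.
\end{proposition}
\begin{proof}
  If not, there are $q_j\neq p_j$ in $\cQ$ with $q_j\to q$ in $C^K_b$
  and $\norm{p_j}_{C^K}\leq\cM$ such that
  \[
  \norm{M_{q_j,p_j}f_j}_*\to0,\qquad
  f_j=\frac{q_j-p_j}{\norm{q_j-p_j}_0}.
  \]
  By \eqref{elliptic}, $\norm{Jf_j}_{L^\infty}$ is bounded away from
  zero for large $j$. Translate $q_j,p_j,f_j$ in time so that
  $\abs{Jf_j(0,x_j)}\geq c>0$ for some $x_j$. Along a subsequence
  $q_j\to\tilde q$ and $p_j\to\tilde p$ locally in $C^m$, and
  $f_j\to f$ weakly in $L^2_{\rm loc}$. Here $\tilde q$ is in the hull
  of $q$, $\norm{\tilde p}_{m+1}<\infty$,
  $\norm{\tilde p-\tilde q}_m\leq\Lambda$ and $\norm f_0\leq1$. All
  three are supported in $\R\times\overline\Omega$. Moreover $f\neq0$,
  because $Jf_j\to Jf$ locally uniformly.

  Lemma \ref{waveLemma} lets us pass to the limit in \eqref{Mweak}.
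  Since $\norm{q_j-p_j}_0$ is bounded, we obtain for $\sigma<4$ both
  \[
  M_{\tilde q,\tilde p}(\tilde p-\tilde q)=0\qquad\text{and}\qquad
  M_{\tilde q,\tilde p}f=0 .
  \]
  The first equation and rigidity force $\tilde p=\tilde q$. Then
  $f\in E$ by Lemma \ref{kernelLemma}, and the second equation
  contradicts rigidity with $\delta=0$.
\end{proof}

We treat all values of $\delta$ together by means of matrices. Suppose
that \eqref{bad} holds and put
\begin{equation}\label{matrix}
  V=\tilde q+f\,\Pi,\qquad
  \Pi=\begin{pmatrix}\delta&1\\0&0\end{pmatrix}.
\end{equation}
Since $\Pi^2=\delta\Pi$, the identity and $\Pi$ span a commutative
algebra $\Alg$, and $V\Pi=(\tilde q+\delta f)\Pi$. The construction in
Lemma \ref{waveLemma} then gives
$w^+_V\Pi=w^+_{\tilde q+\delta f}\Pi$. By \eqref{identity},
\begin{equation}\label{sameData}
  B_V-B_{\tilde q}=(M_{\tilde q,\tilde q+\delta f}f)\,\Pi=0
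  \qquad\text{for }\sigma<4 .
\end{equation}
So Lemma \ref{recursionLemma} applies to $\tilde q$ and $V$. The
difference $V-\tilde q$ has size comparable to one, however small
$\delta$ is.

\begin{proof}[Proof of Theorem \ref{zeroThm}]
  By Proposition \ref{rigidProp} it is enough to show that $0$ is
  $\Lambda$-rigid for every $\Lambda$. Suppose that \eqref{bad} holds
  with $\tilde q=0$. Apply \eqref{rec2} to $V=f\Pi$ with
  $\partial=\partial_{x_1}$:
  \[
  c_N(V)\leq C\big(c_{N-1}(V)+\Sigma_N(V)\big),\qquad N\geq1 .
  \]
  By the implicit function theorem, the equation
  \[
  y=Cz\big(c_0(V)+y\big)+\frac{C^3y^2}{1-Cy}
  \]
  has a solution $y=\sum_{N\geq1}y_Nz^N$ which is holomorphic near
  $z=0$. Its coefficients satisfy the same recursion with equality.
  Hence $c_N(V)\leq y_N\leq C_2^N$ for some $C_2$, and
  $\abs{\partial_{x_1}^NV}\leq CC_2^NN!$ everywhere. Thus $V$ is
  real-analytic in $x_1\in\R$. It vanishes for $\abs{x_1}>1$, so
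  $V=0$. This contradicts $\norm f_m=1$.
\end{proof}

We turn to large potentials. Choose non-negative functions
$A_1,A_2,\ldots$ in $C_c^\infty(\Omega)$ with the following property:
for every $x_0\in\Omega$ and $\eta>0$, some $A_l$ is positive at $x_0$
and supported in $\abs{x-x_0}<\eta$. Choose $\epsilon_l>0$ decreasing
so fast that
\[
W(x,\omega)=\sum_{l=1}^\infty\epsilon_lA_l(x)\cos(l\omega)
\]
converges in $C_b^\infty(\R^n\times\R)$. Write $\beta=t+x_1$. The next
lemma is the main step. It says that two different potentials cannot
respond in the same way to all the waves $A_le^{il\lambda\beta}$.

\begin{lemma}\label{keyLemma}
  Let $q_j,V_j\in\cC_{\Alg_j}$ be supported in
  $\R\times\overline\Omega$ and converge locally in $C^k$ to
  $q,V\in\cC$. Let $g_j,h_j$ be $\Alg_j$-valued, supported in
  $\abs x\leq1$ and bounded in $\norm\cdot_0$, with
  \begin{equation}\label{keyHyp}
    \norm{\chi M_{q_j}g_j-\chi M_{V_j}h_j}_Y\to0 .
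  \end{equation}
  Suppose that $\lambda_j\to\infty$ and that, for every $l\geq1$, the
  functions $e^{-il\lambda_j\beta}g_j$ converge weakly in
  $L^2_{\rm loc}$ to a non-zero scalar multiple of $A_l$. Then $q=V$.
\end{lemma}
\begin{proof}
  Fix $l$ and write $\lambda=l\lambda_j$ and $A=A_l$. After
  multiplying $g_j,h_j$ by a constant and passing to a subsequence, we
  have $e^{-i\lambda\beta}g_j\to A$ and
  $e^{-i\lambda\beta}h_j\to\tilde A$ weakly, for some
  $\tilde A\in L^2_{\rm loc}$. Write $x=(x_1,x')$ and
  $\theta=(\theta_1,\theta')$. Take
  $\Gamma\in C_c^\infty(\R\times(-1,1))$ and
  $\psi\in C_c^\infty(\R^{n-1})$. For each sign define
  \[
  G_\pm(t,\sigma,\theta)=\lambda^{n-1}e^{-i\lambda(t\pm\sigma)}
  \Gamma(t\pm\sigma,\pm\sigma)\,\psi(\pm\lambda\theta')
  \quad\text{if }\pm\theta_1>0,
  \]
  and $G_\pm=0$ otherwise. The factor $\psi$ has $L^2$-norm
  $O(\lambda^{-\nu})$ on the sphere, and the oscillation in $\sigma$
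  gains another $\lambda^{-\nu}$ in $H^{-\nu}$. So $G_\pm$ is bounded
  in $L^1(\R;L^2(\Sph;H^{-\nu}))$. Also $\chi=1$ on its support. By
  \eqref{keyHyp},
  \begin{equation}\label{pairing}
    \int G_\pm\,(M_{q_j}g_j-M_{V_j}h_j)\,dt\,d\sigma\,d\theta\to0 .
  \end{equation}

  We compute the limit from \eqref{Mweak}. For $G_+$ the oscillating
  factor there is $e^{-i\lambda(t+\theta\cdot x)}e^{-2i\lambda b}$.
  Integration by parts in $b$ shows that the density $w_b^+\,db$
  contributes $O(1/\lambda)$, so only $b=0$ remains. Substitute
  $\theta'=y/\lambda$. Then
  \[
  \lambda^{n-1}d\theta=(1+O(\lambda^{-2}))\,dy,\qquad
  \lambda(t+\theta\cdot x)=\lambda\beta+y\cdot x'+O(1/\lambda).
  \]
  Hence $\int G_+M_{q_j}g_j$ is the integral of
  $e^{-i\lambda\beta}g_j$ against a function which is supported in a
  fixed time interval and converges uniformly, for $\abs x\leq1$, to
  \[
  \hat\psi(x')\Big(\Gamma(\beta,x_1)+\int_0^\infty
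  \Gamma(\beta,x_1+a)\,w_q^-(X,e_1,a)\,da\Big).
  \]
  For $G_-$ the oscillating factor is
  $e^{-i\lambda(t-\theta\cdot x)}e^{2i\lambda a}$. Now only $a=0$
  remains, and with $\theta'=-y/\lambda$ the limit is
  \[
  \hat\psi(x')\Big(\Gamma(\beta,x_1)+\int_0^\infty
  \Gamma(\beta,x_1-b)\,w_q^+(X,-e_1,b)\,db\Big).
  \]
  The same holds for $V_j$ and $h_j$.

  On the light ray $X(\tau)=(\beta-\tau,\tau,x')$, $-1<\tau<1$,
  introduce the Volterra operators
  \begin{align*}
    \mathcal K_q^-F(\tau)&=\int_{-1}^\tau
    w_q^-(X(\tau'),e_1,\tau-\tau')F(\tau')\,d\tau',\\
    \mathcal K_q^+F(\tau)&=\int_\tau^1
    w_q^+(X(\tau'),-e_1,\tau'-\tau)F(\tau')\,d\tau' .
  \end{align*}
  Since $\Gamma$ and $\psi$ are arbitrary, \eqref{pairing} says that
  on almost every such ray
  \[
  (1+\mathcal K_q^-)A=(1+\mathcal K_V^-)\tilde A,\qquad
  (1+\mathcal K_q^+)A=(1+\mathcal K_V^+)\tilde A .
  \]
  Solving each equation for $\tilde A-A$ gives
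  \begin{equation}\label{twoVolterra}
    (1+\mathcal K_V^-)^{-1}(\mathcal K_q^--\mathcal K_V^-)A
    =(1+\mathcal K_V^+)^{-1}(\mathcal K_q^+-\mathcal K_V^+)A .
  \end{equation}
  By the Neumann series both sides are continuous in
  $(\beta,x',\tau)$, so this holds on every ray. The right-hand side
  at $\tau$ involves only the values of $A$ at $\tau'\geq\tau$. The
  left-hand side is $\int_{-1}^\tau\ell(\tau,\tau')A(X(\tau'))\,d\tau'$,
  where $\ell$ is continuous and
  \[
  \ell(\tau,\tau)=d(X(\tau)),\qquad d(X)=(w_q^--w_V^-)(X,e_1,0).
  \]
  The kernel $\ell$ does not depend on $l$, and \eqref{twoVolterra}
  holds for every $A=A_l$.

  Suppose that $d(X_0)\neq0$ at some $X_0=(t_0,x_0)\in\R\times\Omega$,
  and take the ray with $X(\tau_0)=X_0$. Choose $\eta>0$ so small that
  $\abs{\tau_0}+\eta<1$ and
  \[
  \abs{\ell(\tau_0+\eta,\tau')-d(X_0)}\leq\tfrac12\abs{d(X_0)}
  \qquad\text{for }\abs{\tau'-\tau_0}\leq\eta .
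  \]
  Choose $A_l\geq0$ positive at $x_0$ and supported in
  $\abs{x-x_0}<\eta$. At $\tau=\tau_0+\eta$ the left-hand side of
  \eqref{twoVolterra} is non-zero and the right-hand side is zero.
  This contradiction shows that $d=0$ in $\R\times\Omega$. By
  \eqref{trace}, $V-q=(\partial_t+\partial_{x_1})d=0$ there. As $V-q$
  is continuous and supported in $\R\times\overline\Omega$, it
  vanishes everywhere.
\end{proof}

\begin{proposition}\label{waveProp}
  Let $q^0\in\cQ$, $\Lambda<\infty$ and $N\geq2$. Then
  \[
  q_\lambda=q^0+\lambda^{1/2-N-m}\,W(x,\lambda\beta)
  \]
  is $\Lambda$-rigid for all sufficiently large $\lambda$.
\end{proposition}
\begin{proof}
  Suppose that this fails along a sequence $\lambda\to\infty$. Let
  $\tilde q_\lambda,\delta_\lambda,f_\lambda$ satisfy \eqref{bad} and
  define $V_\lambda$ by \eqref{matrix}. Every element of the hull of
  $q_\lambda$ has the form
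  \begin{equation}\label{hull}
    \tilde q_\lambda=\tilde q^{\,0}_\lambda
    +\lambda^{1/2-N-m}\,W(x,\lambda\beta+\omega_\lambda)
  \end{equation}
  with $\tilde q^{\,0}_\lambda$ in the hull of $q^0$. Hence
  \begin{equation}\label{sizes}
    \norm{\tilde q_\lambda}_{N+m-1}=O(1),\qquad
    \norm{\tilde q_\lambda}_{N+m}=O(\lambda^{1/2}),\qquad
    \norm{V_\lambda}_m=O(1).
  \end{equation}
  By \eqref{sameData}, Lemma \ref{recursionLemma} applies with
  constants independent of $\lambda$.

  First we make sure that $f_\lambda$ survives in the limit. The first
  step of \eqref{rec2}, in each coordinate direction, gives
  $\norm{V_\lambda}_{m+1}=O(1)$ and so $\norm{f_\lambda}_{m+1}=O(1)$.
  Since $\norm{f_\lambda}_m=1$, inequality \eqref{interp} shows that
  $\norm{f_\lambda}_0$ is bounded away from zero. Thus
  $\abs{f_\lambda(X_\lambda)}\geq c>0$ at some point $X_\lambda$.
  After a translation in time we may assume both that
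  $\omega_\lambda=0$ and that $X_\lambda$ is bounded. The potentials
  are bounded in $C^{k+1}_b$. So along a subsequence
  $\tilde q_\lambda\to q$ and $V_\lambda\to V$ locally in $C^k$, where
  $q,V\in\cC$. The upper right entry of $V_\lambda-\tilde q_\lambda$
  is $f_\lambda$, and therefore $q\neq V$.

  Now take $\partial=\partial_{x_1}$. By \eqref{sizes} and induction
  in \eqref{rec2},
  \[
  c_j(V_\lambda)=O(1)\quad(j<N),\qquad
  c_N(V_\lambda)=O(\lambda^{1/2}).
  \]
  In particular $\Sigma_N(\tilde q_\lambda)$ and $\Sigma_N(V_\lambda)$
  are bounded, and so are $\norm{\partial^N\tilde q_\lambda}_{m-1}$
  and $\norm{\partial^NV_\lambda}_{m-1}$. Take the component of
  \eqref{rec1} with $\partial^\gamma=\partial^m$ and use \eqref{psi2}:
  \[
  \norm{\chi M_{\tilde q_\lambda}\partial^{N+m}\tilde q_\lambda
    -\chi M_{V_\lambda}\partial^{N+m}V_\lambda}_Y=O(1).
  \]
  Hence $g_\lambda=\lambda^{-1/2}\partial^{N+m}\tilde q_\lambda$ and
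  $h_\lambda=\lambda^{-1/2}\partial^{N+m}V_\lambda$ are bounded in
  $\norm\cdot_0$ and satisfy \eqref{keyHyp}. By \eqref{hull},
  \[
  g_\lambda=(\partial_\omega^{N+m}W)(x,\lambda\beta)+O(\lambda^{-1/2})
  \]
  uniformly. So $e^{-il\lambda\beta}g_\lambda$ converges weakly to
  $\frac12\epsilon_l(il)^{N+m}A_l$. Lemma \ref{keyLemma} gives $q=V$,
  a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
  Let $\cU_\cM$ be the set of all $q\in\cQ$ for which $\varepsilon$
  and $C$ as in the theorem exist. It is open by definition. Given
  $q^0\in\cQ$ and $N\geq2$, put $\Lambda=C_0\cM+\norm{q^0}_m+1$. By
  Propositions \ref{waveProp} and \ref{rigidProp} we have
  $q_\lambda\in\cU_\cM$ for large $\lambda$. Since
  $\norm{q_\lambda-q^0}_{C^{N+m-1}}=O(\lambda^{-1/2})$ and $N$ is
  arbitrary, $\cU_\cM$ is dense.

  By Baire's theorem the intersection of the sets $\cU_\cM$,
  $\cM=1,2,\ldots$, is a dense $G_\delta$. If $q_1$ belongs to it,
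  then \eqref{lip} holds for every $q_2\in\cQ$, with a constant
  depending on $q_1$ and $\norm{q_2}_{C^K}$. Finally $W$ is real, so
  the same argument applies to real potentials.
\end{proof}

\section{Technical tools}
Two general facts were used above. The first concerns the weighted
Radon transform
\[
R_\kappa f(\sigma,\theta)=\int_{\theta\cdot x=\sigma}
\kappa(x,\theta)f(x)\,dS(x).
\]
Fix an even smooth function $\zeta\colon\R\to[0,1]$ which is $0$ on
$[-1,1]$ and $1$ outside $[-2,2]$. For compactly supported
$g(\sigma,\theta)$ and $\mu\geq0$ set
\[
[g]_\mu^2=\int_\Sph\int_\R\zeta(\rho)^2\abs\rho^{n-1}
\Big\lvert\int e^{-i\rho\sigma-\mu\sigma}g(\sigma,\theta)\,d\sigma
\Big\rvert^2d\rho\,d\theta .
\]

\begin{lemma}\label{radonLemma}
  There is $r=r(n)\geq1$ such that for all
  $\kappa\in C^r(\{\abs x\leq3\}\times\Sph)$ and all $f\in L^2(\R^n)$
  supported in $\abs x\leq2$,
  \begin{align}
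    \norm{R_\kappa f}_{L^2(\Sph;H^\nu(\R))}
    &\leq C\norm\kappa_{C^r}\norm f_{L^2},\label{radon1}\\
    [R_\kappa f]_\mu&\leq C\norm\kappa_{C^r}
    \big([Rf]_\mu+C_\mu\norm f_{H^{-1}}\big),\label{radon2}\\
    \norm f_{L^2}&\leq C_\mu\big([Rf]_\mu+\norm f_{H^{-1}}\big).
    \label{radon3}
  \end{align}
  The constant $C$ does not depend on $\mu$.
\end{lemma}
\begin{proof}
  We may assume that $\kappa$ is smooth and scalar. Let
  $\vartheta\in C_c^\infty(\{\abs x<3\})$ equal $1$ for $\abs x\leq2$.
  Define $P_\kappa^\pm$ by
  \[
  \widehat{P_\kappa^\pm f}(\xi)=\zeta(\abs\xi)\int e^{-ix\cdot\xi}
  \vartheta(x)\kappa(x,\pm\xi/\abs\xi)f(x)\,dx .
  \]
  These are pseudodifferential operators of order zero. Let
  $e_\mu=e^{-\mu\theta\cdot x}$. Polar coordinates $\xi=\rho\theta$
  and Plancherel's theorem give
  \[
  [R_\kappa f]_\mu^2=(2\pi)^n\big(\norm{P^+_{\kappa e_\mu}f}_{L^2}^2
  +\norm{P^-_{\kappa e_\mu}f}_{L^2}^2\big).
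  \]
  We use the composition and boundedness theorems for such operators
  \cite[Section 18.1]{H}, whose constants involve only finitely many
  derivatives of the symbols. First,
  $\norm{P_\kappa^\pm}_{L^2\to L^2}\leq C\norm\kappa_{C^r}$. This
  proves \eqref{radon1}, as the frequencies $\abs\rho\leq2$ are
  controlled by $\sup\abs\kappa\,\norm f_{L^1}$. Second,
  $P^\pm_{\kappa e_\mu}\vartheta-P_\kappa^\pm P^\pm_{e_\mu}$ has order
  $-1$, and its norm from $H^{-1}$ to $L^2$ is at most
  $C_\mu\norm\kappa_{C^r}$. Since $\vartheta f=f$, this proves
  \eqref{radon2}. Finally, taking $\kappa=1/e_\mu$ in \eqref{radon2}
  bounds $\norm{\zeta(\abs\xi)\hat f}_{L^2}$, and the remaining
  frequencies are controlled by $\norm f_{H^{-1}}$. This is
  \eqref{radon3}.
\end{proof}

\begin{lemma}\label{immersionLemma}
  Let $\Phi$ be a $C^\infty$ map from an open subset $O$ of a Banach
  space to a Banach space. Let $U\subset\R^d$ be open and let
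  $c\colon U\to O$ be continuous. If $\Phi\circ c$ is $C^\infty$ and
  $D\Phi(c(h))$ is bounded below for every $h\in U$, then $c$ is
  $C^\infty$.
\end{lemma}
\begin{proof}
  Fix $h$ and a coordinate vector $e$, and let
  $c_z=(c(h+ze)-c(h))/z$. The corresponding difference quotient of
  $\Phi\circ c$ is $L_zc_z$, where $L_z$ is the mean of $D\Phi$ over
  the segment from $c(h)$ to $c(h+ze)$. As $z\to0$ we have
  $L_z\to D\Phi(c(h))$ in norm. Hence $c_z$ is bounded,
  $D\Phi(c(h))c_z$ converges, and by the lower bound $c_z$ converges
  too. Its limit solves $D\Phi(c)\partial_ec=\partial_e(\Phi\circ c)$.
  The lower bound is locally uniform, so $\partial_ec$ is continuous.
  Thus $c\in C^1$.

  The map $(x,v)\mapsto(\Phi(x),D\Phi(x)v)$ has a triangular
  derivative with diagonal entries $D\Phi(x)$. So this map and
  $(c,\partial_ec)$ satisfy the hypotheses of the lemma again, and the
  claim follows by induction.
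\end{proof}

\begin{thebibliography}{99}
\bibitem{A} S. B. Angenent, Nonlinear analytic semiflows,
  \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.
\bibitem{B} E. Bl{\aa}sten, Well-posedness of the Goursat problem and
  stability for point source inverse backscattering,
  arXiv:1705.09442.
\bibitem{ER} G. Eskin and J. Ralston, The inverse backscattering
  problem in three dimensions, \emph{Comm. Math. Phys.} 124 (1989),
  169--215.
\bibitem{FO} S. Filippas and L. Oksanen, Stability for a formally
  determined Lorentzian inverse problem, arXiv:2610.10413.
\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial
  Differential Operators III}, Springer, 1985.
\bibitem{KRS} V. P. Krishnan, Rakesh and S. Senapati, Stability for a
  formally determined inverse problem for a hyperbolic PDE with space
  and time dependent coefficients, arXiv:2010.11726.
\bibitem{MU} R. Melrose and G. Uhlmann, Generalized backscattering and
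  the Lax--Phillips transform, \emph{Serdica Math. J.} 34 (2008),
  355--372.
\bibitem{NOS} M. Nursultanov, L. Oksanen and P. Stefanov, The
  backscattering problem for time-dependent potentials,
  arXiv:2407.01922.
\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, \emph{Limit
  Operators and Their Applications in Operator Theory}, Birkh\"auser,
  2004.
\bibitem{RU} Rakesh and G. Uhlmann, Uniqueness for the inverse
  backscattering problem for angularly controlled potentials,
  \emph{Inverse Problems} 30 (2014), 065005.
\bibitem{RS} A. G. Ramm and J. Sj\"ostrand, An inverse problem of the
  wave equation, \emph{Math. Z.} 206 (1991), 119--130.
\bibitem{S89} P. Stefanov, Uniqueness of the multi-dimensional inverse
  scattering problem for time dependent potentials, \emph{Math. Z.}
  201 (1989), 541--559.
\bibitem{S90} P. Stefanov, A uniqueness result for the inverse
  back-scattering problem, \emph{Inverse Problems} 6 (1990),
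  1055--1064.
\bibitem{S92} P. Stefanov, Generic uniqueness for two inverse problems
  in potential scattering, \emph{Comm. Partial Differential Equations}
  17 (1992), 55--68.
\end{thebibliography}

\end{document}
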